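\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\vspace{-3em}Extremal projections of the regular simplex\\ via an inequality with a deficit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the smallest $k$-dimensional projections of the regular simplex in all dimensions, proving a 1990 conjecture of Filliman. The key is an explicit deficit term in Barthe's inequality. We also prove Filliman's companion conjecture on the largest projections of the simplex with $n$ vertices when $2k \leq n$ or $n-k$ divides $n$.
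\end{abstract}

\section{Introduction}

Sharp Khinchin-type inequalities go hand in hand with extremal problems for hyperplane sections and projections of convex bodies (see \cite{NT}). Szarek's inequality \cite{Sz}, for instance, identifies the smallest hyperplane projections of the cross-polytope. A growing body of work equips such results with deficit terms: see \cite{CNT, DDS, JP} and, for random vectors uniform on spheres, \cite{JTT}, which is our starting point. For subspaces of arbitrary dimension, the main tools are the Brascamp--Lieb inequality and its reverse form, and these typically give the exact extremum only when one dimension divides the other. We show that a deficit term removes this restriction for the smallest projections of the regular simplex.

\subsection{New results}

Let $\Delta_n = \conv\{e_1, \dots, e_n\} \subset \R^n$ be the regular simplex with $n$ vertices. It is parallel to $H_0 = \{x \in \R^n, \ \sum_j x_j = 0\}$. We write $P_H$ for the orthogonal projection onto a subspace $H$. For integers $1 \leq \ell \leq n$, let
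\[
M(n,\ell) = m^{\ell-r}(m+1)^r, \qquad \text{where } n = m\ell + r, \quad 0 \leq r < \ell.
\]
This is the product of the sizes of the blocks in a \emph{balanced} partition of $\{1, \dots, n\}$ into $\ell$ blocks, that is, one in which the sizes differ by at most $1$. Our main result is the following.

\begin{theorem}\label{thm:min}
Let $1 \leq k \leq n-1$. For every $k$-dimensional subspace $H$ of $H_0$,
\[
\vol_k(P_H\Delta_n) \geq \frac{1}{k!}\sqrt{\frac{n}{M(n,k+1)}}.
\]
Equality holds if and only if there is a balanced partition of $\{1, \dots, n\}$ into $k+1$ blocks on which all vectors of $H$ are constant.
\end{theorem}

Thus the smallest shadow is a $k$-dimensional simplex whose vertices share the vertices of $\Delta_n$ as evenly as possible, as conjectured by Filliman \cite{Fil}.

\emph{Remark.} Equivalently, if $\Sigma$ is the covariance matrix of a point chosen uniformly from a list $x_1, \dots, x_n \in \R^k$, $n > k$, then we have the sharp bound
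\[
\det \Sigma \leq \frac{M(n,k+1)}{n^{k+1}}\Big(k!\vol_k \conv\{x_1, \dots, x_n\}\Big)^2.
\]
For $k=1$, this is the classical bound on the variance of a sample by its range.

Filliman also conjectured that the largest projections occur on the orthogonal complements, in $H_0$, of the minimising subspaces. These complements consist of the vectors summing to $0$ over each block of a balanced partition into $n-k$ blocks. The projection is then a free sum of regular simplices, of volume $\sqrt{M(n,n-k)}/k!$.

\begin{theorem}\label{thm:max}
Let $1 \leq k \leq n-1$. For every $k$-dimensional subspace $H$ of $H_0$,
\[
\vol_k(P_H\Delta_n) \leq \frac{1}{k!}\min\left\{2^{k/2}, \ \Big(\frac{n}{n-k}\Big)^{(n-k)/2}\right\}.
\]
In particular, the maximal volume is $\sqrt{M(n,n-k)}/k!$ if $2k \leq n$ or if $n-k$ divides $n$.
\end{theorem}

We do not settle the remaining cases of this second conjecture.

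We now describe the inequality behind Theorem \ref{thm:min}. For a finite family $v = (v_1, \dots, v_n)$ of vectors in $\R^\ell$, let $S(v) = \sum_j v_j \otimes v_j$ and
\[
V(v) = \ell!\vol_\ell\conv\{0, v_1, \dots, v_n\}, \qquad V_s(v) = \frac{\ell!}{2^\ell}\vol_\ell\conv\{\pm v_1, \dots, \pm v_n\}.
\]
We call $v$ a \emph{tight frame} if $S(v) = I$, and then write $c_j = |v_j|^2$. Note that $\sum_j c_j = \ell$ and $\sum_j \scal{v_i}{v_j}^2 = c_i$. When no $v_j$ vanishes, we put $\rho_{ij} = \scal{v_i}{v_j}/\sqrt{c_ic_j}$ and
\[
D_1 = \sum_{i,j=1}^n \scal{v_i}{v_j}^2(1-|\rho_{ij}|), \qquad D_2 = \sum_{i,j=1}^n \scal{v_i}{v_j}^2(1-\rho_{ij}^2).
\]
Both quantities vanish exactly when any two of the vectors are parallel or orthogonal.

\begin{theorem}\label{thm:deficit}
For every tight frame $v$ of nonzero vectors,
\begin{align}
\label{eq:def1}
2\log V(v) &\geq \sum_{j=1}^n c_j\log c_j + \frac{\sqrt2}{\pi}D_1, \\
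\label{eq:def2}
2\log V_s(v) &\geq \sum_{j=1}^n c_j\log c_j + 0.058\,D_2.
\end{align}
\end{theorem}

If $v_j = P_{a^\perp}e_j$ for a unit vector $a \in \R^n$, then $V_s(v) = \E|\sum_j a_j\varepsilon_j|$ with independent random signs $\varepsilon_j$ (see \cite{Ball95}). In this sense \eqref{eq:def2} is a Khinchin-type inequality with a deficit in arbitrary codimension, and \eqref{eq:def1} is its one-sided analogue. The deficits are large enough to give exact constants.

\begin{theorem}\label{thm:frames}
Let $v = (v_1, \dots, v_n)$ span $\R^\ell$.
\begin{enumerate}
\item[(i)] We have $\det S(v) \leq M(n,\ell)V(v)^2$. Equality holds if and only if the $v_j$ take exactly $\ell$ distinct values and the resulting partition of $\{1, \dots, n\}$ is balanced.
\item[(ii)] If $n \geq 9\ell$, then $\det S(v) \leq M(n,\ell)V_s(v)^2$, with equality for the families described in (i).
\end{enumerate}
\end{theorem}

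Part (ii) gives the smallest $\ell$-dimensional projections of the cross-polytope in $\R^n$ for $n \geq 9\ell$.

\subsection{Previous work}

Both conjectures were posed in \cite{Fil}, where they were confirmed for $k = 1, 2$, for hyperplanes and in some low-dimensional cases. They are among the problems surveyed by Nayar and Tkocz \cite{NT}. Stability in the hyperplane case has recently been studied by Jakimiuk and Pandis \cite{JP}.

Without the deficit terms, \eqref{eq:def1} and \eqref{eq:def2} are instances of Barthe's reverse Brascamp--Lieb inequality \cite{Bar}, which gives the bound of Theorem \ref{thm:min} when $k+1$ divides $n$. We follow Barthe's transport proof. It rests on a determinant inequality of Ball and Barthe, a different stability version of which was proved by B\"or\"oczky and Hug \cite{BH}. Comparing an extremal frame with frames obtained by adding, deleting or exchanging a vector is an idea we take from Ivanov \cite{Iva21} and Ivanov and Tsiutsiurupa \cite{IT}.

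The same divisibility obstruction appears in Ball's bounds \cite{Ball89} on sections of the cube, whose form Theorem \ref{thm:max} mirrors. The largest sections of the cube have very recently been found in all dimensions by Vu Khac Ky \cite{Ky}. We do not use that result. Combined with the symmetric Mahler inequality $\vol(K)\vol(K^\circ) \geq 4^\ell/\ell!$, it formally implies the bound in Theorem~\ref{thm:frames}(ii) for all $n \geq \ell$ (cf.\ \cite{Ball95}), so for that part we claim only a direct proof. We know of no such reduction for the simplex.

The largest projections of the cross-polytope have been determined by Ivanov \cite{Iva26}. Our proof of the first bound in Theorem \ref{thm:max} begins by comparing radial simplices with Gaussian integrals over their cones, a device which to our knowledge is his. The Pr\'ekopa--Leindler step that follows is in the spirit of Maurey \cite{Mau}.

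\section{Proofs}

Throughout, $\varphi$ and $\Phi$ are the standard Gaussian density and distribution function, $\bar\Phi = 1-\Phi$ and $h = \varphi/\bar\Phi$. Note that $(\log h)'(x) = h(x)-x > 0$. We shall also use the even convex function
\[
\psi(t) = |t| - 1 + e^{-|t|}, \qquad t \in \R.
\]
We first prove Theorem \ref{thm:deficit}, then Theorems \ref{thm:frames} and \ref{thm:min}. The proof of Theorem \ref{thm:max} is independent and comes last.

\subsection{Overview}

Barthe's inequality bounds $-2\log V(v)$ by $\sum_j c_j\log(1/c_j)$. This exceeds the desired bound only through the concavity of the logarithm between consecutive integers. For a suitably extremal frame we can write $1/c_j = m + z_j$ with $0 \leq z_j \leq 1$, and the excess is at most a small multiple of
\begin{equation}\label{eq:R}
R = \sum_{j=1}^n c_j^2z_j(1-z_j).
\end{equation}
On the other hand, the numbers $\scal{v_i}{v_j}^2/c_i^2$, $j \leq n$, turn out to lie in $[0,1]$, and they add up to $m+z_i$. If $z_i$ is not an integer, they cannot all be $0$ or $1$, and this forces a deficit which is again a multiple of $R$. It then remains to compare two constants.

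\subsection{Main lemmas}

The first lemma keeps track of the loss in the Ball--Barthe inequality, pair by pair.

\begin{lemma}\label{lm:det}
For every tight frame $v$ and all real $s_1, \dots, s_n$,
\[
\log\det\Big(\sum_{j} e^{s_j}v_j\otimes v_j\Big) \geq \sum_{j} c_js_j + \frac12\sum_{i,j}\scal{v_i}{v_j}^2\psi(s_i-s_j).
\]
\end{lemma}
\begin{proof}
For $t \in \R$, let
\[
A(t) = \sum_j e^{\min\{s_j,t\}}v_j\otimes v_j, \qquad F(t) = \log\det A(t) - \sum_j c_j\min\{s_j,t\}.
\]
The function $F$ is continuous, piecewise smooth, and vanishes for $t \leq \min_j s_j$. Fix $t$ different from all the $s_j$. Then $A(t) = e^t(I-B)$, where
\[
B = \sum_{j:\, s_j<t}(1-e^{s_j-t})\,v_j\otimes v_j.
\]
The eigenvalues of $B$ lie in $[0,1)$, so $(I-B)^{-1} \succeq I+B$. Therefore
\[
F'(t) = \sum_{i:\, s_i>t}\Big(\scal{(I-B)^{-1}v_i}{v_i} - c_i\Big) \geq \sum_{i,j:\, s_j<t<s_i}\scal{v_i}{v_j}^2(1-e^{s_j-t}).
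\]
We integrate from $\min_j s_j$ to $\max_j s_j$ and use $\int_{s_j}^{s_i}(1-e^{s_j-t})\,\dd t = \psi(s_i-s_j)$ for $s_j < s_i$.
\end{proof}

In our application, each $s_j$ is a function of one Gaussian variable.

\begin{lemma}\label{lm:gauss}
Let $g, g'$ be jointly Gaussian standard variables with correlation $\rho \in [-1,1]$, and let $b \in \R$. Then
\begin{align*}
\E\psi\big(\log h(g) - \log h(g') + b\big) &\geq \frac{\sqrt2}{\pi}(1-|\rho|), \\
\E\psi\big(\log h(|g|) - \log h(|g'|) + b\big) &\geq 0.058\,(1-\rho^2).
\end{align*}
\end{lemma}
\begin{proof}
Let $\sigma(x)$ be $\log h(x)$ or $\log h(|x|)$, and let $X = \sigma(g)-\sigma(g')$. Since $|\sigma(x)| \leq C(1+x^2)$, the variable $X$ is integrable. It is symmetric and $\psi$ is convex, so we can assume that $b=0$.

\emph{Reduction to $\rho = 0$.} We have
\[
\psi(t) = \frac1\pi\int_\R\frac{1-\cos\omega t}{\omega^2(1+\omega^2)}\,\dd\omega,
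\]
because both sides vanish at $0$ together with their first derivatives, and both have second derivative $e^{-|t|}$. If $\alpha_d(\omega)$ are the coefficients of $e^{i\omega\sigma}$ in the orthonormal Hermite basis, then
\[
\E[1-\cos\omega X] = \sum_{d \geq 1}(1-\rho^d)|\alpha_d(\omega)|^2.
\]
Here $1-\rho^d \geq 1-|\rho|$. If $\sigma$ is even, only even $d$ occur, and then $1-\rho^d \geq 1-\rho^2$. It thus suffices to treat independent $g, g'$.

\emph{Case 1: $\sigma = \log h$.} Since $\sigma$ is increasing,
\[
\E|X| = 2\int_\R\Phi\bar\Phi\,\sigma' = 2\int_\R\Phi\varphi - 2\int_\R x\Phi(x)\bar\Phi(x)\,\dd x = 1,
\]
the last integrand being odd. Hence $\E\psi(X) = \E e^{-|X|}$. Using $\varphi/h = \bar\Phi$ and $\int_y^\infty\bar\Phi = \varphi(y)-y\bar\Phi(y)$, we get
\[
\E e^{-|X|} = 2\int_\R h(y)\varphi(y)\big(\varphi(y)-y\bar\Phi(y)\big)\dd y = 2\int_\R\frac{\varphi^3}{\bar\Phi} = \int_\R\frac{\varphi^3}{\Phi\bar\Phi},
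\]
where in the last step we symmetrised. Comparing a square with its inscribed disc gives
\[
4\Phi(y)\bar\Phi(y) = 1 - \mathbb{P}(|g| \leq |y|,\ |g'| \leq |y|) \leq e^{-y^2/2}.
\]
Thus $\E\psi(X) \geq 4(2\pi)^{-3/2}\int_\R e^{-y^2}\dd y = \sqrt2/\pi$.

\emph{Case 2: $\sigma = \log h(|\cdot|)$.} Let $U = 2\bar\Phi$ be the tail of $|g|$, so that $Uh = -U'$. Then
\[
\E|X| = 2\int_0^\infty U(1-U)(h-x)\,\dd x = 1 - \E g^2 + \E\min\{g^2, g'^2\} = 1-\frac2\pi.
\]
By Jensen's inequality, $\E\psi(X) \geq \psi(1-2/\pi) = 0.0587\ldots$
\end{proof}

\subsection{Proof of Theorem \ref{thm:deficit}}

We treat both inequalities at once. For \eqref{eq:def1}, let
\[
W = V, \quad K = \conv\{0, v_1, \dots, v_n\}, \quad f(t) = e^{-t}\mathbf{1}_{t>0}, \quad F(x) = e^{-\|x\|_K}.
\]
For \eqref{eq:def2}, let
\[
W = V_s, \quad K = \conv\{\pm v_1, \dots, \pm v_n\}, \quad f(t) = \tfrac12e^{-|t|}, \quad F(x) = 2^{-\ell}e^{-\|x\|_K}.
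\]
Here $\|x\|_K = \inf\{r>0, \ x \in rK\} \in [0,\infty]$. In both cases $W(v) = \int_{\R^\ell}F$, and the subadditivity of $\|\cdot\|_K$ gives
\begin{equation}\label{eq:F}
F\Big(\sum_j c_jt_jv_j\Big) \geq \prod_j f(t_j)^{c_j}, \qquad t_1, \dots, t_n \in \R.
\end{equation}

Let $T$ be the increasing map transporting the density $\varphi$ to $f$, so that $f(T)T' = \varphi$. Explicitly, $T'(x) = h(x)$ in the first case and $T'(x) = h(|x|)$ in the second. For $x \in \R^\ell$, put $g_j = \scal{x}{v_j}/\sqrt{c_j}$ and
\[
\Theta(x) = \sum_j c_jT(g_j)v_j.
\]
The differential of $\Theta$ is
\[
D\Theta(x) = \sum_j e^{s_j}v_j\otimes v_j, \qquad s_j = \log T'(g_j) + \tfrac12\log c_j.
\]
It is positive definite, so $\Theta$ is injective. A change of variables, \eqref{eq:F} and Lemma \ref{lm:det} yield
\begin{align*}
W(v) &\geq \int_{\R^\ell}\prod_j f(T(g_j))^{c_j}\det D\Theta(x)\,\dd x \\
&\geq \prod_j c_j^{c_j/2}\int_{\R^\ell}\exp\Big(\frac12\sum_{i,j}\scal{v_i}{v_j}^2\psi(s_i-s_j)\Big)\prod_j\varphi(g_j)^{c_j}\,\dd x.
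\end{align*}
Since $\sum_j c_jg_j^2 = |x|^2$ and $\sum_j c_j = \ell$, the product $\prod_j\varphi(g_j)^{c_j}$ is the standard Gaussian density on $\R^\ell$. Under it, $g_i$ and $g_j$ are standard Gaussian variables with correlation $\rho_{ij}$. By Jensen's inequality,
\[
2\log W(v) \geq \sum_j c_j\log c_j + \sum_{i,j}\scal{v_i}{v_j}^2\,\E\psi(s_i-s_j).
\]
Lemma \ref{lm:gauss} with $b = \frac12\log(c_i/c_j)$ finishes the proof. \hfill\qed

\subsection{Auxiliary lemmas}

Fix integers $\ell, m \geq 1$, put $q = 1+1/m$, and let $W$ be $V$ or $V_s$. For a family $v$ spanning $\R^\ell$, of \emph{any} length $n$, define
\[
\Lambda(v) = q^{-n}\frac{\det S(v)}{W(v)^2}.
\]
This is unchanged when an invertible linear map is applied to all the vectors. Hence we can always normalise $v$ to be a tight frame.

\begin{lemma}\label{lm:extremal}
The supremum of $\Lambda$ over all spanning families of all lengths is attained. If a tight frame $v$ attains it, then for all $i, j$,
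\[
\frac{1}{m+1} \leq c_j \leq \frac1m, \qquad |\scal{v_i}{v_j}| \leq c_i.
\]
\end{lemma}
\begin{proof}
Tight frames of a given length form a compact set, on which $W$ is continuous and positive. Moreover, $W(v)$ is at least the absolute value of the determinant of any $\ell$ of the vectors. By the Cauchy--Binet formula, $\Lambda(v) \leq \binom{n}{\ell}q^{-n}$, which tends to $0$ as $n \to \infty$. So the supremum is attained.

Let $v$ be a maximising tight frame. None of the following three operations increases $W$.

Appending a copy of $v_j$ multiplies $\det S$ by $1+c_j$. Thus $1+c_j \leq q$, that is $c_j \leq 1/m$.

If $c_j<1$, deleting $v_j$ leaves a spanning family and multiplies $\det S$ by $1-c_j$. Thus $q(1-c_j) \leq 1$, that is $c_j \geq 1/(m+1)$. This bound is trivial if $c_j=1$.

Replacing $v_i$ by a copy of $v_j$ turns $\det S$ into $(1-c_i)(1+c_j) + \scal{v_i}{v_j}^2$. This is therefore at most $1$ (it is $0$ if the new family does not span), so
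\[
\scal{v_i}{v_j}^2 \leq c_i - c_j(1-c_i).
\]
If $c_j \geq c_i$, the right-hand side is at most $c_i^2$. If $c_j<c_i$, then $\scal{v_i}{v_j}^2 \leq c_ic_j \leq c_i^2$ anyway.
\end{proof}

For such a frame we write $1/c_j = m+z_j$ with $z_j \in [0,1]$, and define $R$ by \eqref{eq:R}.

\begin{lemma}\label{lm:integrality}
For a maximising tight frame, $2D_1 \geq D_2 \geq R$. If $m=1$, then also $D_1 \geq R$.
\end{lemma}
\begin{proof}
The first inequality follows from $2(1-|\rho|) \geq 1-\rho^2$. For the second, let $x_{ij} = \scal{v_i}{v_j}^2/c_i^2$. Then $\sum_j x_{ij} = m+z_i$, and $x_{ij} \in [0,1]$ by Lemma \ref{lm:extremal}. Since $\rho_{ij}^2 = \sqrt{x_{ij}x_{ji}} \leq \frac12(x_{ij}+x_{ji})$, symmetry in $i$ and $j$ gives
\[
D_2 \geq \sum_{i,j}\scal{v_i}{v_j}^2(1-x_{ij}) = \sum_i c_i^2\sum_j x_{ij}(1-x_{ij}).
\]
The concave function $\sum_j x_j(1-x_j)$ attains its minimum over the polytope $\{x \in [0,1]^n, \ \sum_j x_j = m+z_i\}$ at a vertex. A vertex has at most one coordinate outside $\{0,1\}$, so the minimum is $z_i(1-z_i)$. Hence $D_2 \geq R$.

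Now let $m=1$, so that $1-c_i = c_iz_i$. The Gram matrix of $v$ is an orthogonal projection, so its difference from the identity has nonnegative principal $2\times2$ minors. That is, $\scal{v_i}{v_j}^2 \leq (1-c_i)(1-c_j)$ for $i \neq j$. Thus $|\rho_{ij}| \leq \sqrt{z_iz_j} \leq \frac12(z_i+z_j)$, and by symmetry
\[
D_1 \geq \sum_i(1-z_i)\sum_{j \neq i}\scal{v_i}{v_j}^2 = \sum_i(1-z_i)c_i(1-c_i) = R. \qedhere
\]
\end{proof}

\begin{lemma}\label{lm:chord}
Let $\lambda_m = (m+1)\log q - 1$. For $0 \leq z \leq 1$,
\[
(m+z)\big(\log(1+z/m) - z\log q\big) \leq \lambda_mz(1-z).
\]
\end{lemma}
\begin{proof}
Let $u(z)$ be the right-hand side minus the left-hand side. We have $u(0) = u(1) = u'(1) = 0$ and $u'''(z) = (m+z)^{-2} > 0$. By the remainder formula for Hermite interpolation, $u(z) = \frac16u'''(\zeta)z(1-z)^2$ for some $\zeta \in [0,1]$.
\end{proof}

The sequence $\lambda_m$ is decreasing, since $(1+1/m)^{m+1}$ is. We shall need the values
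\begin{equation}\label{eq:numbers}
\lambda_1 = 0.3862\ldots, \quad 2\lambda_2 = 0.4327\ldots, \quad \lambda_9 = 0.0536\ldots, \quad \frac{\sqrt2}{\pi} = 0.4501\ldots
\end{equation}

\subsection{Proof of Theorem \ref{thm:frames}}

Let $m = \lfloor n/\ell\rfloor$. Since $M(n,\ell) = (mq^{-m})^\ell q^n$, both inequalities follow once we show that
\begin{equation}\label{eq:goal}
\max\Lambda \leq (mq^{-m})^\ell.
\end{equation}
Let $v$ be a maximising tight frame, of some length $N$. Its vectors are nonzero by Lemma \ref{lm:extremal}. Let $\delta$ be the deficit term of Theorem \ref{thm:deficit}, that is $\delta = \frac{\sqrt2}{\pi}D_1$ if $W=V$, and $\delta = 0.058\,D_2$ if $W=V_s$. Using $\ell = \sum_j c_j$ and $N = \sum_j c_j(m+z_j)$, we obtain
\begin{align*}
\log\frac{\Lambda(v)}{(mq^{-m})^\ell} &\leq \sum_j c_j\log(m+z_j) - \delta - N\log q - \ell\log(mq^{-m}) \\
&= \sum_j c_j\big(\log(1+z_j/m) - z_j\log q\big) - \delta \\
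&\leq \lambda_mR - \delta.
\end{align*}
The last step is Lemma \ref{lm:chord} together with $c_j = c_j^2(m+z_j)$.

If $W=V_s$ and $m \geq 9$, then $\lambda_mR \leq \lambda_9D_2 \leq \delta$ by Lemma \ref{lm:integrality} and \eqref{eq:numbers}, which gives \eqref{eq:goal}.

If $W=V$, Lemma \ref{lm:integrality} gives $\lambda_mR \leq \lambda_1D_1$ for $m=1$, and $\lambda_mR \leq 2\lambda_2D_1$ for $m \geq 2$. In both cases, by \eqref{eq:numbers},
\begin{equation}\label{eq:strict}
\log\frac{\Lambda(v)}{(mq^{-m})^\ell} \leq -0.017\,D_1,
\end{equation}
and \eqref{eq:goal} follows again.

\emph{Equality cases.} Suppose that a family consists of the vectors of a basis, repeated $n_1, \dots, n_\ell$ times. Then $\det S/V^2 = \det S/V_s^2 = n_1\cdots n_\ell$, which equals $M(n,\ell)$ when the partition is balanced.

Conversely, suppose that equality holds in (i). Then $v$ maximises $\Lambda$, and we normalise it to be a tight frame. By \eqref{eq:strict}, $D_1 = 0$, so the vectors lie on $\ell$ mutually orthogonal lines. By Lemma \ref{lm:extremal}, vectors on the same line have equal lengths. If the $a$-th line carries $n_a$ vectors, their squared length is thus $1/n_a$, and the same lemma gives $n_a \in \{m, m+1\}$. So the partition is balanced. Finally, if $p$ of the lines carry vectors of both directions, then
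\[
V(v) = 2^p\prod_a n_a^{-1/2} = 2^pM(n,\ell)^{-1/2},
\]
which forces $p=0$. \hfill\qed

\subsection{Proof of Theorem \ref{thm:min}}

Let $x_j = P_He_j$. Then $\sum_j x_j\otimes x_j = I_H$, and $\sum_j x_j = 0$ because $H \subset H_0$. Hence the vectors $v_j = (x_j, n^{-1/2})$ form a tight frame in $H\times\R$, which has dimension $k+1$. Their convex hull with the origin is a pyramid of height $n^{-1/2}$ over a copy of $P_H\Delta_n$, so
\[
V(v) = \frac{k!}{\sqrt n}\vol_k(P_H\Delta_n).
\]
The inequality is now Theorem \ref{thm:frames}(i). So is the equality case, since $v_i = v_j$ if and only if every vector of $H$ has equal $i$-th and $j$-th coordinates. \hfill\qed

\subsection{Proof of Theorem \ref{thm:max}}

Let again $x_j = P_He_j$. The polytope $P_H\Delta_n$ contains the origin in its interior relative to $H$. We triangulate its boundary without new vertices and label each vertex by one index $j$ for which it equals $x_j$. This gives a family $\mathcal{T}$ of $k$-element sets $J \subset \{1, \dots, n\}$ such that the simplicial cones $C_J$ spanned by $(x_j)_{j \in J}$ tile $H$. With $d_J = |\det(x_j)_{j \in J}| > 0$, the quantity to be bounded is
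\[
Y = k!\vol_k(P_H\Delta_n) = \sum_{J \in \mathcal{T}}d_J.
\]

\emph{The first bound.} For $x \in C_J$, write $x = P_Ht(x)$, where $t(x) \in \R_+^n$ is supported on $J$. This does not depend on the cone containing $x$. Let $G(x) = e^{-|t(x)|^2/2}$. Integrating cone by cone, we find
\[
\int_HG = (\pi/2)^{k/2}\,Y.
\]
All the vectors $t(x)$ have nonnegative coordinates, so for $x, y \in H$,
\[
|x+y|^2 \leq |t(x)-t(-y)|^2 \leq |t(x)|^2 + |t(-y)|^2.
\]
In other words, $\sqrt{G(x)G(-y)} \leq e^{-|(x+y)/2|^2}$. The Pr\'ekopa--Leindler inequality \cite{Pre} states that if nonnegative measurable functions satisfy $\sqrt{G_1(x)G_2(y)} \leq G_3(\frac{x+y}{2})$ for all $x, y$, then $\sqrt{\int G_1\int G_2} \leq \int G_3$. It yields $\int_HG \leq \pi^{k/2}$, that is $Y \leq 2^{k/2}$.

\emph{The second bound.} Let $E$ be the orthogonal complement of $H$ in $\R^n$, of dimension $n-k$. For $J \in \mathcal{T}$, the linear map
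\[
\R^J\times E \ni (t,y) \longmapsto y - \sum_{j \in J}t_je_j \in \R^n
\]
has Jacobian $d_J$ and takes $\R_+^J\times E$ onto $E - C_J$. The sets $E-C_J$ tile $\R^n$. Let $f_1, \dots, f_n$ be probability densities on $\R$ with distribution functions $F_1, \dots, F_n$. Integrating their product over each tile, first in $t$, we obtain the identity
\begin{equation}\label{eq:tiling}
1 = \sum_{J \in \mathcal{T}}d_J\int_E\prod_{j \in J}F_j(y_j)\prod_{j \notin J}f_j(y_j)\,\dd y.
\end{equation}

Put $\theta_j = Y^{-1}\sum_{J \not\ni j}d_J$, so that $\sum_j\theta_j = n-k$. Each $\theta_j$ is positive: if $x_j \neq 0$, a cone containing $-x_j$ cannot have $x_j$ as a generator, and if $x_j=0$, no cone has. The AM--GM inequality with weights $d_J/Y$, applied to \eqref{eq:tiling}, gives
\[
1 \geq Y\int_E\prod_{j=1}^nF_j(y_j)^{1-\theta_j}f_j(y_j)^{\theta_j}\,\dd y.
\]
We now choose $F_j(s) = \Phi(s/\sqrt{\theta_j})^{\theta_j}$. Then $f_j(s) = \sqrt{\theta_j}\,\Phi(s/\sqrt{\theta_j})^{\theta_j-1}\varphi(s/\sqrt{\theta_j})$, and the powers of $\Phi$ cancel:
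\[
F_j(s)^{1-\theta_j}f_j(s)^{\theta_j} = \Big(\frac{\theta_j}{2\pi}\Big)^{\theta_j/2}e^{-s^2/2}.
\]
Since $\int_Ee^{-|y|^2/2}\dd y = (2\pi)^{(n-k)/2}$, we conclude by the concavity of $-\theta\log\theta$ that
\[
Y \leq \prod_{j=1}^n\theta_j^{-\theta_j/2} \leq \Big(\frac{n}{n-k}\Big)^{(n-k)/2}.
\]

Finally, $M(n,n-k)$ equals $2^k$ when $2k \leq n$, and $(\frac{n}{n-k})^{n-k}$ when $n-k$ divides $n$. In these cases the subspaces described before Theorem \ref{thm:max} attain the bound. \hfill\qed

\end{document}
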